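\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\Large\bf A short proof that automorphisms of Chevalley groups\\[2pt]
of type $F_4$ over local rings with $1/2$ are standard}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
{\bf Abstract.}
\end{center}

We give a short proof of Bunina's theorem: over a commutative local ring in which $2$ is invertible, the automorphisms of the Chevalley group of type $F_4$ are the compositions of inner and ring automorphisms. The proof uses the case of fields, Hensel's lemma and uniqueness of the Gauss decomposition. It needs no calculations with explicit matrices.

\bigskip

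\section*{Introduction}

Throughout the paper $R$ is a commutative local ring with maximal ideal $J$ and residue field $k=R/J$, and $2$ is invertible in $R$. There are no other assumptions: $R$ need not be Noetherian or reduced, and $k$ may be $\mathbb F_3$. Let $G(R)$ be the Chevalley group of type $F_4$ over $R$. E.\,I.~Bunina~\cite{BunF4} proved that all its automorphisms are standard (Theorem~\ref{main} below). Our aim is a simpler proof of this result.

Over fields the theorem is due to R.~Steinberg~\cite{St60} and J.~Humphreys~\cite{Hum}; see also Borel--Tits~\cite{BT}. Noetherian rings were considered by E.~Abe~\cite{Abe93}, whose argument is reported in \cite{Kl,Gv} to be incomplete. A.~Klyachko~\cite{Kl} found a proof without calculations for rings that have no additive torsion and in which a certain integer is invertible. These conditions exclude, for example, all rings of positive characteristic.

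The proof in~\cite{BunF4} changes the basis of the $52$-dimensional module and finds the images of root elements from equations in $85$ unknowns. A second large system of equations then shows that the change of basis can be taken in the group. The extension to arbitrary commutative rings in~\cite{Bun12} uses this local result. Two later and more general theorems also contain Theorem~\ref{main}. P.~Gvozdevsky~\cite{Gv} treats isotropic groups by proving that certain auxiliary schemes are smooth, which takes long commutator calculations. Bunina and D.~Makadiya~\cite{BM} treat the type ${}^2E_6$, where the trivial involution gives $F_4$. They normalize matrices of size $78$ and then correct the transported Lie bracket.

The idea of the present proof is never to leave the Chevalley group. Over the Henselization of $R$, elements congruent to $1$ have unique square roots congruent to $1$. This allows us to put the images of the diagonal involutions in place by a conjugation \emph{inside the group}, where Gauss coordinates are available. For a short root $\alpha$ the involutions kill all root coordinates of the image of $x_\alpha(t)$ except those at $\pm\alpha$. Commutation with neighbouring root elements kills the coordinate at $-\alpha$ and the torus factor. Long root elements are commutators of short ones.

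Several ingredients are borrowed. Reduction to the residue field and the use of diagonal involutions follow~\cite{BunF4}, which builds on V.\,M.~Petechuk~\cite{Pet}. That these involutions distinguish the pairs of opposite short roots is visible in the block decompositions of \cite{BunF4,BM}. Flat extensions of the ring are used in \cite{Gv,BM}, and Gauss coordinates are compared in commutation relations in \cite{BMP,BKT}. Lemma~\ref{normal} is a special case of Abe's normal subgroup theorem~\cite{Abe69}; we prove it in the manner of Tits' simplicity argument. Lemma~\ref{invol} is an instance of the conjugacy theorem for subgroups of multiplicative type \cite[Exp.~XI]{SGA}; we prove it by the dihedral argument familiar from finite groups. Section~4 is the usual argument from the field case. The proof of Theorem~\ref{rational} starts like the second step of~\cite{Bun12}. What we believe to be new is the way Lemmas \ref{invol}--\ref{roots} are combined to replace the calculations.

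\section{Definitions and formulation of the first theorem.}

In $\mathbb R^4$ with orthonormal basis $e_1,\dots,e_4$, the root system $\Phi$ of type $F_4$ consists of the long roots $\pm e_i\pm e_j$ $(i\ne j)$ and the short roots $\pm e_i$, $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. We fix the simple roots
$$
\alpha_1=e_2-e_3,\quad \alpha_2=e_3-e_4,\quad \alpha_3=e_4,\quad \alpha_4=\tfrac12(e_1-e_2-e_3-e_4).
$$
Nonzero vectors of the root lattice $Q=\mathbb Z^4\cup(\mathbb Z+\frac12)^4$ have length at least $1$. The Cartan matrix has determinant $1$, so $Q$ is also the weight lattice.

For a commutative ring $A$, let $\mathcal L(A)$ be the Lie algebra of type $F_4$ over $A$ with Chevalley basis $X_\alpha$ $(\alpha\in\Phi)$, $H_{\alpha_1},\dots,H_{\alpha_4}$, where $H_\alpha=[X_\alpha,X_{-\alpha}]$. Let $G$ be the Chevalley--Demazure group scheme of type $F_4$. It is a smooth closed subgroup scheme of $\SL_{52}$ over $\mathbb Z$, and $G(A)$ acts on $\mathcal L(A)$ by Lie algebra automorphisms. Its root elements are
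\begin{equation}\label{exp}
x_\alpha(t)=1+t\ad X_\alpha+t^2\,\frac{(\ad X_\alpha)^2}{2}.
\end{equation}
Its standard torus is $T(A)=\Hom(Q,A^*)$. We write $\beta(h)$ for the value of $h\in T(A)$ at $\beta\in Q$, so that $hx_\beta(t)h^{-1}=x_\beta(\beta(h)t)$. A choice of positive roots defines the unipotent subgroups $U$ and $U^-$ and the solvable subgroup $B=TU$.

With the convention $[x,y]=xyx^{-1}y^{-1}$, the Chevalley commutator formula for $\beta\ne\pm\alpha$ reads
\begin{equation}\label{comm}
[x_\alpha(s),x_\beta(t)]=\prod_{i,j>0,\ i\alpha+j\beta\in\Phi}x_{i\alpha+j\beta}(N_{ij}s^it^j),
\end{equation}
where the $N_{ij}$ are integers and $N_{11}\in\{\pm1,\pm2\}$ if $\alpha+\beta\in\Phi$. In particular,
\begin{equation}\label{cases}
[x_\alpha(s),x_\beta(t)]=
\begin{cases}
1&\text{for short roots at angle }\pi/3,\\
x_{\alpha+\beta}(\pm2st)&\text{for short roots at angle }\pi/2,\\
x_{\alpha+\beta}(\pm st)&\text{for roots of equal length at angle }2\pi/3.
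\end{cases}
\end{equation}

For a local ring $A$, a bar denotes reduction modulo its maximal ideal, and $K(A)=\{g\in G(A)\mid \overline g=1\}$. We use the following classical facts.

\smallskip

{\bf (A) Gauss decomposition.} For every choice of positive roots, and every order of the factors, the expression
$$
\prod_{\gamma<0}x_\gamma(u_\gamma)\cdot h\cdot\prod_{\gamma>0}x_\gamma(u_\gamma),\qquad h\in T,
$$
defines an open immersion $\mathbb A^{24}\times T\times\mathbb A^{24}\to G$ \cite[Theorem~5.1.13]{Con}. Thus the \emph{coordinates} $u_\gamma$ and $h$ of an element are unique when they exist. Over a local ring, $g$ has such a decomposition if and only if $\overline g$ has one, because an open subset of the spectrum that contains the closed point is the whole spectrum.

\smallskip

{\bf (B) Generation.} If $A$ is local, then $G(A)$ is generated by the elements $x_\alpha(t)$~\cite{Abe69}. So $G(R)$ coincides with the elementary group considered in~\cite{BunF4}, and reduction $G(R)\to G(k)$ is surjective.

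\smallskip

{\bf (C) Fields.} The group $G(k)$ is simple \cite[Theorem~5]{StL}. Since $\operatorname{char}k\ne2$, each of its automorphisms has the form $x\mapsto g\sigma(x)g^{-1}$, where $g\in G(k)$ and $\sigma$ is an automorphism of $k$ applied to matrix entries \cite{St60,Hum}.

\smallskip

{\bf (D) Henselization.} The ring $R$ is a subring of a local ring $S$, its Henselization, whose maximal ideal is $JS$ and whose residue field is $k$. Hensel's lemma holds in $S$: if an $S$-scheme $Y$ is \'etale at a point $y\in Y(k)$, then exactly one point of $Y(S)$ reduces to $y$ \cite[18.5, 18.6]{EGA}.

\smallskip

We now define the automorphisms in question.

{\bf Ring automorphisms.} A homomorphism of rings $\rho\colon A\to A'$, applied to matrix entries, gives a homomorphism $\rho\colon G(A)\to G(A')$ with $\rho(x_\alpha(t))=x_\alpha(\rho(t))$. If $\rho$ is an automorphism of $R$, we obtain a \emph{ring automorphism} of $G(R)$.

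{\bf Inner automorphisms.} We write $i_g(x)=gxg^{-1}$. For $g\in G(R)$ this is an \emph{inner automorphism} of $G(R)$.

An automorphism is \emph{standard} if it is a composition of an inner and a ring automorphism. Sections 2--4 prove the following version of the result over the larger ring $S$, and Section~5 returns to $R$.

\begin{theorem}\label{first}
For every automorphism $\varphi$ of $G(R)$ there are an element $g\in G(S)$ and a ring homomorphism $\rho\colon R\to S$ such that $\varphi=i_g\circ\rho$.
\end{theorem}

\section{Passing to a special homomorphism, images of diagonal involutions.}

\begin{lemma}\label{normal}
Every proper normal subgroup of $G(R)$ lies in $K(R)$. In particular, every automorphism of $G(R)$ maps $K(R)$ onto itself.
\end{lemma}

\begin{proof}
All groups in this proof are taken over $R$. Let $N$ be a normal subgroup not contained in $K$. By (B) and (C) it maps onto $G(k)$. Let $w\in G(R)$ represent the longest element of the Weyl group, so that $wU^-w^{-1}=U$. By (A) we have $K\subseteq U^-B$, so $N$ contains an element of
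$$
wK\subseteq wU^-B=UwB.
$$
Hence the subgroup $NB$ contains $w$. It then contains both $U$ and $U^-$, and equals $G(R)$ by (B). Therefore $G(R)/N$ is solvable. But $G(R)$ is perfect by (B) and the last line of~\eqref{cases}, since every root is a sum of two roots of its own length. So $N=G(R)$.
\end{proof}

Fix an automorphism $\varphi$ of $G(R)$. By Lemma~\ref{normal} it induces an automorphism of $G(k)$, which is described by (C). Lift the conjugating element to $G(R)$ and compose $\varphi$ with the inverse conjugation. This does not affect the assertion of Theorem~\ref{first}, so we may assume that
\begin{equation}\label{red}
\overline{\varphi(x)}=\sigma(\overline x)\qquad(x\in G(R))
\end{equation}
for some automorphism $\sigma$ of $k$.

\begin{lemma}\label{sqrt}
Every element of $K(S)$ has exactly one square root in $K(S)$.
\end{lemma}

\begin{proof}
Consider the morphism $q\colon x\mapsto x^2$ of the smooth $S$-scheme $G_S$ to itself. Its differential at $1\in G(k)$ is multiplication by $2$, which is invertible. So $q$ is \'etale at this point. For $c\in K(S)$ the $S$-scheme $q^{-1}(c)$ is therefore \'etale at $1\in G(k)$, and (D) applies.
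\end{proof}

Let
$$
D=\Hom(Q,\{\pm1\})\subseteq T(R).
$$
This is an elementary abelian group of order $16$, consisting of diagonal matrices with entries $\pm1$. By~\eqref{red}, $\overline{\varphi(d)}=\overline d$ for all $d\in D$.

\begin{lemma}\label{invol}
There is $r\in K(S)$ such that $r\varphi(d)r^{-1}=d$ for all $d\in D$.
\end{lemma}

\begin{proof}
Let $d_1,\dots,d_4$ generate $D$. Suppose that $r\in K(S)$ has been chosen so that $\psi=i_r\circ\varphi$ fixes $d_1,\dots,d_{j-1}$; for $j=1$ take $r=1$. Put $a=d_j$ and $b=\psi(d_j)$. These involutions have the same reduction, so $ab=s^2$ for a unique $s\in K(S)$. Both $asa^{-1}$ and $s^{-1}$ are square roots of $ba$ in $K(S)$, so they are equal. Hence
$$
s^{-1}as=as^2=b.
$$
For $i<j$ the element $d_i=\psi(d_i)$ commutes with $a$ and with $b$. It therefore commutes with $ab$ and, by uniqueness of the square root, with $s$. Thus $i_{sr}\circ\varphi$ fixes $d_1,\dots,d_j$, and we conclude by induction.
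\end{proof}

From now on we work with the homomorphism $\psi=i_r\circ\varphi\colon G(R)\to G(S)$. It satisfies
\begin{equation}\label{special}
\overline{\psi(x)}=\sigma(\overline x)\quad(x\in G(R)),\qquad\qquad \psi(d)=d\quad(d\in D).
\end{equation}

\section{Images of $x_\alpha(t)$.}

\begin{lemma}\label{rankone}
Let $\alpha$ be a short root and $t\in R$. For any choice of positive roots, $\psi(x_\alpha(t))$ has a Gauss decomposition, and its coordinates $u_\gamma$ with $\gamma\ne\pm\alpha$ are zero.
\end{lemma}

\begin{proof}
The element $y=\psi(x_\alpha(t))$ reduces to $x_\alpha(\sigma(\overline t))$, so it has a Gauss decomposition by (A).

Let $\gamma\ne\pm\alpha$ be a root. Nonzero vectors of $2Q$ have length at least $2$, so $\gamma\notin2Q$. Also $\gamma-\alpha\notin 2Q$. Otherwise $\gamma-\alpha$ and $\gamma+\alpha$ would both be nonzero vectors of $2Q$, and we would have
$$
8\leqslant|\gamma-\alpha|^2+|\gamma+\alpha|^2=2|\gamma|^2+2|\alpha|^2\leqslant6.
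$$
So $\gamma$ is not a multiple of $\alpha$ in the $\mathbb F_2$-space $Q/2Q$, and there is $d\in D$ with $\alpha(d)=1$ and $\gamma(d)=-1$.

Since $d$ commutes with $x_\alpha(t)$, the element $\psi(d)=d$ commutes with $y$. But conjugation by $d$ changes the sign of the coordinate $u_\gamma$. By uniqueness $2u_\gamma=0$, and so $u_\gamma=0$.
\end{proof}

\begin{lemma}\label{roots}
For every $\alpha\in\Phi$ and $t\in R$ we have $\psi(x_\alpha(t))\in x_\alpha(S)$.
\end{lemma}

\begin{proof}
First let $\alpha$ be short. Lemma~\ref{rankone}, with $\alpha$ positive, gives
$$
y=\psi(x_\alpha(t))=x_{-\alpha}(a)\,h\,x_\alpha(b),\qquad a,b\in S,\quad h\in T(S).
$$
We must show that $a=0$ and $h=1$.

Let $\beta$ be any short root at angle $\pi/3$ to $\alpha$. Choose the positive roots so that $\alpha>0>\beta$. Lemma~\ref{rankone} gives
$$
z=\psi(x_\beta(1))=x_\beta(c)\,h'\,x_{-\beta}(e),\qquad c,e\in S,\quad h'\in T(S).
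$$
Here $c$ is invertible, because $\overline z=x_\beta(1)$ implies $\overline c=1$.

By~\eqref{cases}, the root subgroups of $\alpha$ and $\beta$ commute, and so do those of $-\alpha$ and $-\beta$. In particular $yz=zy$. Put $a'=\alpha(h')^{-1}a$. Moving the negative root elements to the left, we find
\begin{align*}
yz&=x_{-\alpha}(a)\,x_\beta(\beta(h)c)\cdot h\,x_\alpha(b)\,h'\,x_{-\beta}(e),\\
zy&=x_\beta(c)\,x_{-\alpha}(a')\cdot h'\,x_{-\beta}(e)\,h\,x_\alpha(b).
\end{align*}
In both lines the product before the dot lies in $U^-$, and the product after it lies in $B$. By (A) the two factors in $U^-$ are equal. The roots $\beta$ and $-\alpha$ make the angle $2\pi/3$, so~\eqref{cases} gives
$$
x_{-\alpha}(a)\,x_\beta(\beta(h)c)=x_\beta(c)\,x_{-\alpha}(a')=x_{\beta-\alpha}(\pm ca')\,x_{-\alpha}(a')\,x_\beta(c).
$$
Comparing coordinates at $\beta-\alpha$ and at $\beta$, we get $ca'=0$ and $\beta(h)c=c$. Hence $a=0$ and $\beta(h)=1$.

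The short roots $\beta$ at angle $\pi/3$ to $\alpha$ generate $Q$. Indeed, the Weyl group is transitive on short roots, and for $\alpha=e_1$ these are the eight roots $\frac12(e_1\pm e_2\pm e_3\pm e_4)$, whose sums and differences include $e_1,\dots,e_4$. Therefore $h=1$, which proves the lemma for short roots.

A long root $\alpha=\pm e_i\pm e_j$ is a sum of two orthogonal short roots $\beta$ and $\gamma$. By~\eqref{cases}, $x_\alpha(t)=[x_\beta(\pm t/2),x_\gamma(1)]$ for a suitable sign. Its image is a commutator of an element of $x_\beta(S)$ and an element of $x_\gamma(S)$, so it lies in $x_\alpha(S)$.
\end{proof}

\section{The ring homomorphism, proof of Theorem~\ref{first}.}

By Lemma~\ref{roots} there are additive maps $\rho_\alpha\colon R\to S$ with $\psi(x_\alpha(t))=x_\alpha(\rho_\alpha(t))$. By~\eqref{special} the elements $c_\alpha=\rho_\alpha(1)$ are invertible. The simple roots form a basis of $Q$, so after conjugating $\psi$ by an element of $T(S)$ we may assume that $c_{\alpha_1}=\dots=c_{\alpha_4}=1$.

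\begin{lemma}\label{ring}
All the maps $\rho_\alpha$ are equal to one ring homomorphism $\rho\colon R\to S$.
\end{lemma}

\begin{proof}
Let $\alpha$, $\beta$ and $\alpha+\beta$ be roots. Apply $\psi$ to~\eqref{comm}, and expand the commutator on the left by~\eqref{comm} over $S$. All roots that occur lie in one positive system, so by (A) we may compare the coordinates at $\alpha+\beta$. Since the integer $N_{11}$ is invertible in $S$, we obtain
\begin{equation}\label{mult}
\rho_{\alpha+\beta}(st)=\rho_\alpha(s)\rho_\beta(t)\qquad(s,t\in R).
\end{equation}

In particular $c_{\alpha+\beta}=c_\alpha c_\beta$, and induction on height gives $c_\alpha=1$ for all positive roots. For any root $\alpha$ there is a root $\beta$ with $\alpha+\beta\in\Phi$, and then $c_\beta=c_{-\alpha}c_{\alpha+\beta}=c_{-\alpha}c_\alpha c_\beta$. So $c_\alpha=1$ for the negative roots too.

Putting $s=1$ or $t=1$ in~\eqref{mult}, we now get $\rho_\alpha=\rho_{\alpha+\beta}=\rho_\beta$ whenever $\alpha+\beta$ is a root. As the Dynkin diagram is connected, $\rho_\alpha$ is the same for all simple roots, and by induction on height for all positive roots. Likewise it is the same for all negative roots. The two maps agree because $\alpha_1=(\alpha_1+\alpha_2)+(-\alpha_2)$. The common map is additive and sends $1$ to $1$, and it is multiplicative by~\eqref{mult}.
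\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
By Lemma~\ref{ring} the homomorphisms $\psi$ and $\rho$ from $G(R)$ to $G(S)$ agree on root elements, so they are equal by (B). We obtained $\psi$ from the original automorphism by conjugations with elements of $G(S)$.
\end{proof}

\section{Theorem about the conjugating element and Main Theorem.}

\begin{theorem}\label{rational}
If $g\in G(S)$ and $gx_\alpha(1)g^{-1}\in G(R)$ for all $\alpha\in\Phi$, then $g\in G(R)$.
\end{theorem}

\begin{proof}
Fix $\alpha$ and put $v=gX_\alpha\in\mathcal L(S)$. By~\eqref{exp},
$$
2\ad v=g\bigl(x_\alpha(1)-x_\alpha(1)^{-1}\bigr)g^{-1}\in M_{52}(R),
$$
so $[v,\mathcal L(R)]\subseteq\mathcal L(R)$. Write $v=\sum_i u_iH_{\alpha_i}+\sum_\beta v_\beta X_\beta$. The coefficient of $X_\beta$ in $[H_\beta,v]$ is $2v_\beta$, so $v_\beta\in R$. The coefficient of $X_{\alpha_j}$ in $[v,X_{\alpha_j}]$ is $\sum_i\alpha_j(H_{\alpha_i})u_i$. These four sums lie in $R$, and the Cartan matrix is invertible over $\mathbb Z$, so $u_i\in R$.

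Thus $gX_\alpha\in\mathcal L(R)$ for every $\alpha$, and also $gH_\alpha=[gX_\alpha,gX_{-\alpha}]\in\mathcal L(R)$. So the matrix $g$ has entries in $R$. It satisfies the equations defining $G$, and hence $g\in G(R)$.
\end{proof}

\begin{theorem}[Main Theorem]\label{main}
Let $R$ be a commutative local ring with $1/2$. Every automorphism of the Chevalley group $G(R)$ of type $F_4$ has the form $i_g\circ\rho$, where $g\in G(R)$ and $\rho$ is an automorphism of the ring $R$.
\end{theorem}

\begin{proof}
Write the automorphism as $\varphi=i_g\circ\rho$ by Theorem~\ref{first}. Since $gx_\alpha(1)g^{-1}=\varphi(x_\alpha(1))\in G(R)$, Theorem~\ref{rational} gives $g\in G(R)$. Hence the entrywise map $\rho=i_g^{-1}\circ\varphi$ is an automorphism of the group $G(R)$.

One of the entries of $x_{\alpha_1}(t)$ is $\pm t$, because $x_{\alpha_1}(t)X_{\alpha_2}=X_{\alpha_2}\pm tX_{\alpha_1+\alpha_2}$. So the inclusion $x_{\alpha_1}(\rho(t))\in G(R)$ gives $\rho(R)\subseteq R$, and injectivity on $G(R)$ gives injectivity on $R$. Finally, every $x_{\alpha_1}(t)$ with $t\in R$ belongs to $\rho(G(R))$, so its entries lie in $\rho(R)$. Therefore $\rho(R)=R$, and $\rho$ is an automorphism of $R$.
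\end{proof}

The normalizer theorem of~\cite{BunF4} is now a corollary. Let $C\in\GL_{52}(R)$ normalize $G(R)$, and write $i_C=i_g\circ\rho$. Then $g^{-1}C$ commutes with every $x_\alpha(1)$. By~\eqref{exp} it commutes with every $\ad X_\alpha$, and hence with every $x_\alpha(t)$. So $i_C=i_g$ is inner.

\end{document}
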